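\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ew}{\operatorname{ew}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Scaling limits for toroidal triangulations\\ with prescribed edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The edge-width of a toroidal map is the length of its shortest
  non-contractible cycle. We determine the scaling limit of uniform
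  essentially simple toroidal triangulations with $n$ vertices and
  edge-width exactly $\ell_n$, in the whole range $1\le\ell_n=O(n^{1/4})$,
  and we prove a local limit theorem for the edge-width. The limit is
  obtained by slitting the Brownian sphere along a geodesic and regluing
  the two sides by an interval exchange. When $\ell_n$ is of order
  $n^{1/4}$, the universal covers converge as well, uniformly over all
  macroscopic scales. Averaging over the edge-width turns the subsequential
  limit theorem of Beffara, Huynh and L\'ev\^eque into a convergence toward
  the Brownian torus, and constructs this surface from the Brownian sphere.
  The main tool is a bijection between toroidal maps with a marked homotopy
  class and planar maps with two marked vertices and a twist.
\end{abstract}

\section{Introduction}

\subsection{Some definitions}

Our maps live on oriented surfaces and may have loops and multiple edges. A
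map is \emph{rooted} if a corner is distinguished. We regard a map as a
geodesic surface: edges have length one, and each face is filled with a
hemisphere whose equator is its contour. This creates no shortcut, and every
point is at bounded distance from a vertex when face degrees are bounded. In
a model of size $n$ each vertex has mass $1/n$. We write $s^{-1}G$ for $G$
with its distances divided by $s$, and GHP for Gromov--Hausdorff--Prokhorov.

A \emph{periodic plane} is a geodesic space $X$ homeomorphic to $\R^2$, with
a free, proper and cocompact isometric action of a group
$\Lambda\simeq\Z^2$, and a finite measure on the torus $X/\Lambda$. The
elements of $\Lambda$ are the homotopy \emph{classes} of loops on this
torus. The \emph{length} of a class is $\|\gamma\|=\min_z d(z,z+\gamma)$,
and the nonzero classes of minimal length are the \emph{shortest} classes.
The universal cover $\widetilde G$ of a toroidal map $G$ is a periodic
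plane. The \emph{edge-width} $\ew(G)$ is the length of its shortest classes,
and $G$ is \emph{essentially simple} if $\widetilde G$ has no loop and no
multiple edge.

\begin{definition}\label{def:unif}
  Periodic planes $X_n$ converge \emph{uniformly} to $X$ if, after
  identifying their groups with that of $X$, there are $\epsilon_n\to0$ and
  $\Lambda$-invariant correspondences $\mathcal R_n\subset X_n\times X$ such
  that
  \[
    |d_n(z_n,z'_n)-d(z,z')|\le\epsilon_n\,(1+d(z,z'))
    \quad\text{for all }(z_n,z),(z'_n,z')\in\mathcal R_n,
  \]
  and the measures can be coupled on the projection of $\mathcal R_n$ up to
  a mass $\epsilon_n$. Random periodic planes converge \emph{uniformly in
    law} if they can be coupled so that this holds almost surely.
\end{definition}

Uniform convergence implies GHP convergence of the tori. It also gives
$|\,\|\gamma\|_n-\|\gamma\|\,|\le\epsilon_n(1+\|\gamma\|)$ for all classes
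at once.

\subsection{Random maps on the sphere and on the torus}

Le Gall~\cite{LG13} and Miermont~\cite{Mie13} proved that large uniform
planar quadrangulations converge to the Brownian sphere $\bS$. The same
limit is known for $p$-angulations for every
$p\ge3$~\cite{LG13,AA21,Mar22}, and for simple triangulations. We set
$s_n=(4n/3)^{1/4}$.

\begin{theorem}[Addario-Berry and Albenque~\cite{AA17}]\label{th:AA}
  Uniform rooted simple planar triangulations with $n$ vertices, with
  distances divided by $s_n$, converge in law to $\bS$ for the GHP distance.
\end{theorem}

In positive genus, Bettinelli~\cite{Bet10} obtained subsequential limits for
bipartite quadrangulations, and their uniqueness was established later.

\begin{theorem}[Bettinelli and Miermont~\cite{BM}]\label{th:BM}
  For each $g\ge0$, uniform rooted bipartite quadrangulations of genus $g$
  with $n$ faces, with distances divided by $(8n/9)^{1/4}$, converge in law
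  for the GHP distance. The limit is $\bS$ if $g=0$, and is called the
  Brownian torus if $g=1$.
\end{theorem}

Beffara, Huynh and L\'ev\^eque~\cite{BHL} considered uniform essentially
simple toroidal triangulations with $n$ vertices, rooted at a corner of a
maximal triangle. They proved that, after division of distances by
$n^{1/4}$, these admit subsequential limits in law for the Gromov--Hausdorff
distance, and they conjectured that the limit is the one of
quadrangulations.

Concerning non-contractible cycles, Guitter~\cite{Gui} computed the limit
law of the length of the shortest one through a uniform vertex of a toroidal
quadrangulation. The edge-width is the minimum of this length over all
vertices. Prescribing its exact value is a conditioning of probability
$O(n^{-1/4})$, about which a convergence in law gives no information.

\subsection{Main results}

We first describe the limit; the formal construction is in
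Section~\ref{sec:stack}. Sample two independent points $u,v$ from the
measure of $\bS$, choose an orientation at random, and slit $\bS$ along the
geodesic from $u$ to $v$. We get a disk $\bB$, the \emph{Brownian lens},
bounded by two geodesics $(L_s)$ and $(R_s)$ of length $D=d(u,v)$. Given
$0<\ell<D$, glue $R_s$ to $L_{s-\ell}$ for $\ell\le s\le D$. This leaves two
holes of length $\ell$, which we glue to each other with a twist $t$. The
result is a torus in which the holes represent a class $\alpha$ of length
$\ell$. We denote its universal cover by $X(\bB,\ell,t)$. The construction
extends to $\ell\ge D$.

For $x>0$, let $\tau$ be uniform on $[0,x]$ and independent of $\bB$. Let
$\cE_x$ be the event that $\pm\alpha$ are the only shortest classes of
$X(\bB,x,\tau)$. We set
\[
  \psi(x)=\PP(\cE_x),\qquad \psi(0)=1,\qquad
  \bX_x=X(\bB,x,\tau)\text{ conditioned on }\cE_x .
\]
Let $\cG_n$ be the set of rooted essentially simple toroidal triangulations
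with $n$ vertices, and let $G_n$ be uniform in $\cG_n$.

\begin{theorem}\label{th:main}
  The function $\psi$ is continuous and positive on $[0,\infty)$. Let
  $\ell_n\ge1$ be integers such that $\ell_n/s_n\to x\in[0,\infty)$.
  \begin{enumerate}
  \item[(i)] We have
    $\displaystyle\PP(\ew(G_n)=\ell_n)\sim 2\sqrt{\frac{6}{\pi n}}\;\ell_n\,\psi(x)$.
  \item[(ii)] If $x>0$ then, conditionally on $\ew(G_n)=\ell_n$, the planes
    $s_n^{-1}\widetilde G_n$ converge uniformly in law to $\bX_x$.
  \item[(iii)] If $x=0$ then, conditionally on $\ew(G_n)=\ell_n$, the spaces
    $s_n^{-1}G_n$ converge in law, for the GHP distance, to $\bS$ with $u$
    and $v$ identified.
  \end{enumerate}
\end{theorem}

Summing over the edge-width gives the unconditioned limit.

\begin{theorem}\label{th:free}
  The function $\phi(x)=4\sqrt{2/\pi}\;x\,\psi(x)$ is a probability density
  on $(0,\infty)$. Let $\bX$ be obtained by sampling $x$ with density $\phi$
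  and then $\bX_x$. Then $s_n^{-1}\widetilde G_n$ converges uniformly in law
  to $\bX$, and $\bX/\Lambda$ is the Brownian torus.
\end{theorem}

We show in Appendix~\ref{app} that both theorems remain true for
triangulations rooted at a corner of a maximal triangle. Thus
Theorem~\ref{th:free} contains the main theorem of~\cite{BHL} and proves its
conjectured strengthening, and Theorem~\ref{th:main} refines it to each
value of the edge-width. The conditioned limits are universal.

\begin{theorem}\label{th:p}
  Let $p\ge3$. Statements (ii) and (iii) of Theorem~\ref{th:main} hold for
  uniform rooted toroidal $p$-angulations with $n$ vertices, for $n$ along
  the values where they exist, with $s_n$ replaced by the scaling factor of
  planar $p$-angulations.
\end{theorem}

\begin{remark}
  We do not treat the range $\ell_n\gg n^{1/4}$, we have no closed formula
  for $\psi$, and our bijection is specific to genus one.
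\end{remark}

We do not use the unicellular maps of~\cite{BHL}. We mark a homotopy class
and parametrize by its length and twist, as Mirzakhani~\cite{Mir} does for
hyperbolic surfaces. Cutting maps along extremal geodesics, and wrapping the
pieces into cylinders, is the slice method of Bouttier and
Guitter~\cite{BG}, developed for tight boundaries in~\cite{BGM}. Slices also
underlie the proofs of~\cite{LG13,BM}. Our choice of a canonical cut is
modeled on the pyramids of Viennot~\cite{Vie}. A different slit-and-reglue
bijection, between two families of toroidal unicellular maps, is given
in~\cite{BK}.

\subsection*{Structure of the paper}

Section~\ref{sec:bij} constructs the bijection. In Section~\ref{sec:core} we
decompose the planar triangulations that it produces around a simple core.
Section~\ref{sec:brown} lists the facts that we need about the Brownian
sphere. We then prove that slitting (Section~\ref{sec:lens}) and regluing
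(Section~\ref{sec:cont}) pass to the limit, and we conclude in
Section~\ref{sec:proof}. Appendix~\ref{app} deals with the change of
rooting.

\section{Bijection between toroidal maps and pointed planar maps}
\label{sec:bij}

\subsection{Lenses and stacks}\label{sec:stack}

\begin{definition}
  A \emph{lens} is a geodesic space $B$ homeomorphic to a closed disk, with
  a finite measure, whose boundary consists of two geodesics
  $L,R:[0,D]\to B$ that meet only at their common ends $u=L_0=R_0$ and
  $v=L_D=R_D$. We call $L,R$ the \emph{sides} and $u,v$ the \emph{tips}, and
  draw $u$ at the bottom and $L$ on the left. A lens is \emph{discrete} if
  it is a planar map deprived of one face and its tips are vertices.
\end{definition}

The distance between two lenses is the infimum, over isometric embeddings in
a common space, of the largest of the Hausdorff distance, the Prokhorov
distance, and the uniform distances between corresponding sides
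reparametrized linearly by $[0,1]$. This separable metric is the one
of~\cite{GM17}, with two curves instead of one.

Let $S$ be an oriented geodesic sphere and $P$ a geodesic from $u$ to $v$.
Cutting $S$ along $P$ gives a disk, which we equip with the measure of
$S\setminus P$ and the metric defined by the lengths of projected paths. We
call it $S$ \emph{slit along} $P$. If $S$ is a map and $P$ a path of edges,
it is a discrete lens.

Let $\Lambda=\Z\alpha\oplus\Z\beta$, totally ordered by
\[
  k\alpha+j\beta>0\iff j>0,\ \text{ or }\ j=0\text{ and }k>0 .
\]
The successor of $\gamma$ is $\gamma+\alpha$. The elements with a given $j$
form the $j$-th \emph{row}. For $\ell>0$ and $t\in\R$, let
$\xi(k\alpha+j\beta)=k\ell+jt$. The triple $(B,\ell,t)$ is \emph{admissible}
if $\xi(\Lambda)$ meets every open interval of length $D$. This holds if
$t/\ell$ is irrational. For integers it means $\gcd(\ell,t)<D$. For an
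admissible triple there are $J\ge1$ and $\eta>0$ such that
\begin{equation}\label{eq:thick}
  \begin{gathered}
    \text{for every $y\in\R$, any $J$ consecutive rows contain}\\
    \text{some $\gamma$ with }\eta\le y-\xi(\gamma)\le D-\eta .
  \end{gathered}
\end{equation}
This is a condition on the gaps of the finite set
$\{jt\bmod\ell:0\le j<J\}$. So admissibility is an open condition, and
$J,\eta$ can be chosen locally constant.

We now place a copy $B_\gamma$ of $B$ between the heights $\xi(\gamma)$ and
$\xi(\gamma)+D$, and push these \emph{tiles} together horizontally in the
order of $\Lambda$. Formally, let $w(y)=\max(0,\min(y,D-y))$, and define
continuous functions $q_\gamma$ by $q_0=0$ and
\[
  q_\delta(y)-q_\gamma(y)=\sum_{\gamma\le\gamma'<\delta}w(y-\xi(\gamma'))
  \qquad(\gamma<\delta).
\]
The sum is locally finite. Let $Q_\gamma=\{(q_\gamma(y),y):y\in\R\}$. We
identify $B$ with the disk between $Q_0$ and $Q_\alpha$, by a homeomorphism
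that sends $L_s$ and $R_s$ to height $s$. The group $\Lambda$ acts on $\R^2$
by $(a,y)+\gamma=(a+q_\gamma(y+\xi(\gamma)),\,y+\xi(\gamma))$. By
\eqref{eq:thick}, the tiles $B_\gamma=B+\gamma$ form a locally finite tiling
of $\R^2$. Hence the action is proper, cocompact and free. Rows $j-1$ and
$j$ are separated by the $\alpha$-periodic line
$C_j=\lim_{k\to-\infty}Q_{k\alpha+j\beta}$.

A \emph{chain} is a path made of finitely many \emph{steps}, each of them a
geodesic of a tile. The \emph{stack} $X(B,\ell,t)$ is the plane with the
distance given by the infimum of the lengths of chains. Its quotient
receives the measure of $B$. Finally, we define the \emph{height function}
$h$ by $h(z+\gamma)=d_B(u,z)+\xi(\gamma)$ for $z\in B$.

\begin{lemma}\label{lem:stack}
  Let $(B,\ell,t)$ be admissible.
  \begin{enumerate}
  \item[(a)] The function $h$ is $1$-Lipschitz, the lines $Q_\gamma$ and
    $C_j$ are geodesics, and the tiles are isometrically embedded. Moreover
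    $\|\gamma\|\ge\xi(\gamma)$ and $\|k\alpha\|=|k|\ell$.
  \item[(b)] There is a constant $C$, locally bounded in $(B,\ell,t)$, such
    that a chain of length $r$ can be replaced by one with the same ends,
    length at most $r$ and at most $C(1+r)$ steps. The indices of two tiles
    that meet differ by a vector with coordinates at most $C$ in absolute
    value. The stack is a periodic plane.
  \item[(c)] Suppose that $\ell+r<D/2$, and that $d_B(L_s,R_{s'})>r$
    whenever $s$ and $s'$ are within $\ell+r$ of $D/2$. Then $\|\gamma\|>r$
    for all $\gamma\notin\Z\alpha$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) On the sides of the tiles $h$ is the ordinate, so $h$ is well defined
  and $1$-Lipschitz. It grows at unit speed along the lines. This gives all
  the claims except the embedding. An excursion outside $B_0$ with both ends
  on one side is no shorter than the arc of this side. An excursion from $L$
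  to $R$ crosses $Q_0$ at a height outside $[0,D]$, so it is no shorter than
  the route along the sides through a tip.

  (b) Let $w_0>0$ be the minimum of $d_B(L_s,R_{s'})$ over
  $s,s'\in[\eta/2,D-\eta/2]$. Consider a path of length less than
  $\min(w_0,\eta/2)$ that starts at a point where $h=y$. If $\gamma$ is as
  in \eqref{eq:thick}, the path cannot meet both $Q_\gamma$ and
  $Q_{\gamma+\alpha}$. So it meets at most $2J+1$ rows. As $h$ is almost
  constant on it, it meets a bounded number of tiles, whose indices have
  bounded differences. A chain of length $r$ therefore meets at most
  $C(1+r)$ tiles, and by (a) it can be shortened so as to use each of them
  once. By compactness of the tiles, the infimum defining the distance is
  then attained. Hence the distance is a proper geodesic metric, and it
  induces the topology of $\R^2$.

  (c) A loop whose class is not in $\Z\alpha$ lifts to a path that joins
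  $C_0$ to $C_1$. Let $y$ be its initial height, and choose $\gamma$ in row
  $0$ with $|y-\xi(\gamma)-D/2|\le\ell$. The path meets $Q_\gamma$ and
  $Q_{\gamma+\alpha}$. If its length were at most $r$, it would do so at
  heights within $r$ of $y$, contradicting the hypothesis.
\end{proof}

\subsection{The bijection}

\begin{theorem}\label{th:bij}
  For every $\ell\ge1$ there is a bijection, preserving the face degrees,
  between
  \begin{itemize}
  \item pairs $(G,\alpha)$, where $G$ is a rooted toroidal map and $\alpha$
    is a primitive class of length $\ell$, and
  \item pairs $(M,t)$, where $M$ is a rooted planar map with two distinct
    marked vertices $u,v$, and $0\le t<\ell$ is an integer with
    $\gcd(\ell,t)<d_M(u,v)$.
  \end{itemize}
  Moreover $\widetilde G=X(B,\ell,t)$, where $B$ is $M$ slit along a
  geodesic from $u$ to $v$ that depends only on $M$.
\end{theorem}

We call $B$ \emph{the lens of} $M$. It is singled out as follows. In a
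discrete lens $B$, let $H_B$ be the union of the geodesics from $u$ to $v$,
directed toward $v$. Suppose that $B$ is rooted at a corner of an inner face
$f$. We say that $B$ is \emph{well rooted} if every inner face can be
reached from $f$ by a dual path in $B$ that crosses the edges of $H_B$ only
from left to right. Theorem~\ref{th:bij} is the combination of the next two
lemmas.

\begin{lemma}\label{lem:torus}
  Stacking is a bijection from the pairs $(B,t)$, with $B$ a well-rooted
  lens, $0\le t<\ell$ an integer and $\gcd(\ell,t)<D$, onto the pairs
  $(G,\alpha)$ of Theorem~\ref{th:bij}.
\end{lemma}

\begin{proof}
  In Steps 1 to 3 we construct $(B,t)$ from $(G,\alpha)$. We write
  $\det(\delta,\gamma)$ for the algebraic number of times that a loop of
  class $\delta$ crosses a loop of class $\gamma$ from left to right.

  \emph{Step 1: the twist.} It is classical that $\|\cdot\|$ extends to a
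  norm on $\Lambda\otimes\R$ (compare~\cite{Schr}). Indeed, for $\gamma$
  primitive and $k\ge1$, a closed walk of class $k\gamma$ lifts to the
  annulus $\widetilde G/\gamma$. There it splits into simple cycles, at
  least $k$ of which have class $\gamma$. So $\|k\gamma\|=k\|\gamma\|$.
  Closed walks with independent classes share a vertex, which gives the
  triangle inequality.

  Choose $\beta$ with $\det(\beta,\alpha)=1$. The integers
  $K\ell-\|K\alpha-\beta\|$ are non-decreasing in $K$ and at most
  $\|\beta\|$, so they equal some $t$ for all large $K$. Replacing $\beta$
  by $\beta+\alpha$ adds $\ell$ to $t$, so exactly one choice of $\beta$
  gives $0\le t<\ell$. This defines $\xi$ and the order on $\Lambda$. Fix a
  large $K$ and let $\alpha'=K\alpha-\beta$. The norm agrees with $\xi$ at
  $\alpha$, $\alpha'$ and $\alpha+\alpha'$, hence on the cone that they
  span. By convexity, $\xi\le\|\cdot\|$ everywhere.

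  \emph{Step 2: the tight edges.} Let $h$ be any integer-valued
  $1$-Lipschitz function on the vertices of $\widetilde G$ with
  $h(z+\gamma)=h(z)+\xi(\gamma)$. One example is
  $h(z)=\min_\gamma\,(d(z,o+\gamma)+\xi(\gamma))$, for a fixed vertex $o$. A
  path is \emph{ascending} if $h$ increases at each step. A non-trivial
  closed walk of $G$ is \emph{tight} if it lifts to an ascending path, that
  is, if its length is the value of $\xi$ on its class. Let $H$ be the
  directed graph formed by the tight walks. It does not depend on $h$.

  There are tight walks of classes $\alpha$ and $\alpha'$. They meet each
  other, and every tight walk meets one of them. So $H$ is strongly
  connected. It follows that its lift $\widetilde H$ is the union of the
  bi-infinite ascending paths, since the projection of such a path begins
  and ends with tight walks. As $H$ is connected and carries a basis of
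  $\Lambda$, its faces are disks.

  Call a corner of $H$ \emph{mixed} if it lies between an incoming and an
  outgoing edge. Each vertex has at least two mixed corners. Each face has
  at least two corners that are not mixed, at the extrema of $h$ on its
  contour. By Euler's formula, the number of corners is twice the number of
  vertices and faces. So both bounds are equalities. Thus the incoming edges
  are consecutive around each vertex, and each face of $\widetilde H$, which
  we call a \emph{cell}, is bounded by two ascending paths.

  We can therefore extend the restriction of $h$ to $\widetilde H$ to an
  equivariant piecewise linear function on the plane with no critical point.
  It induces a submersion from the torus to the circle $\R/\xi(\Lambda)$,
  hence a fibration. So each of its levels in the plane is a single line. A
  non-integer level runs through a bi-infinite sequence of cells, and
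  crosses the edges of $\widetilde H$ between them from left to right.

  \emph{Step 3: the cut.} For faces $g,g'$ of $\widetilde G$, write
  $g\preceq g'$ if some dual path from $g$ to $g'$ crosses $\widetilde H$
  only from left to right. Let $f$ be a lift of the root face. We claim that
  \[
    m(g)=\max\{\gamma\in\Lambda:\ f+\gamma\preceq g\}
  \]
  exists. Consider the set of faces of $G$ that such paths reach from the
  root face. Its boundary consists of edges of $H$ having the set on their
  right, so it is a union of tight walks of total class $0$. Its length is
  $\xi(0)=0$, so all faces are reached, and some $\gamma$ satisfies
  $f+\gamma\preceq g$. Next, given such a $\gamma=k\alpha+j\beta$, follow
  the corresponding dual path and then a fixed dual path from $g$ to $f$.
  This projects to a loop of class $-\gamma$. Counting its crossings with
  tight walks of classes $\alpha$ and $\alpha'$ gives
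  \[
    j=\det(\gamma,\alpha)\le c,\qquad jK+k=\det(\gamma,\alpha')\le c,
  \]
  where $c$ depends only on $g$, and $c=0$ if $g=f$. So the maximum exists
  and $m(f)=0$.

  The function $m$ is non-decreasing for $\preceq$, constant on cells, and
  satisfies $m(g+\gamma)=m(g)+\gamma$. Let $B$ be the union of the closed
  faces with $m=0$. It contains one lift of each face of $G$. Each of its
  faces $g$ satisfies $f\preceq g$, by a dual path along which $m=0$.

  Along a non-integer level, $m$ is non-decreasing. It is unbounded in both
  directions, because the level is invariant under
  $\ker\xi\not\subset\Z\alpha$. So exactly one edge at this level separates
  $\{m<\gamma\}$ from $\{m\ge\gamma\}$. These edges bound a set of faces, so
  each vertex belongs to an even number of them. Hence they form a
  bi-infinite ascending path $Q_\gamma$. The region between $Q_0$ and
  $Q_\alpha$ is $B$, which is finite and connected by dual paths. So the two
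  paths differ on a single interval of heights, which we normalize to be
  $(0,D)$, and $B$ is a discrete lens.

  A geodesic of $B$ from $u$ to $v$ extends along $Q_0$ to a bi-infinite
  ascending path. Thus $H_B\subset\widetilde H$, and $B$ is well rooted. The
  level $0$ passes through the interior of a cell, hence of some
  $B+\gamma$, which gives $\gcd(\ell,t)<D$. At each height the translates of
  $B$ come in the order of $\Lambda$, so $\widetilde G=X(B,\ell,t)$.

  \emph{Step 4: the converse.} Start from $(B,t)$ and form the stack. We
  have $\|\alpha\|=\ell$ and $\xi\le\|\cdot\|$ by Lemma~\ref{lem:stack}.
  When two tiles share an edge, the right index minus the left index belongs
  to a finite set of positive elements of $\Lambda$. For large $K$, the form
  $\det(\cdot,K\alpha-\beta)$ is positive on this set. It is then increasing
  from tile to tile at each non-integer height. So the boundary of the union
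  of the tiles where it is non-negative is an ascending path, invariant
  under $K\alpha-\beta$. Hence $\|K\alpha-\beta\|=K\ell-t$, and Step 1
  returns $\beta$ and $t$.

  In Step 2 we may use the height function of the stack. The lines
  $Q_\gamma$ lie in $\widetilde H$, so $m\le\gamma$ on $B_\gamma$. An edge
  of $\widetilde H$ in $B_0$ lies on an ascending path between two boundary
  points, which extends along the sides to a geodesic from $u$ to $v$. So it
  belongs to $H_B$. As $B$ is well rooted, $m\ge\gamma$ on $B_\gamma$. Thus
  Step 3 returns $B$.
\end{proof}

\begin{lemma}\label{lem:sphere}
  Gluing $L_s$ to $R_s$ for all $s$ is a bijection from well-rooted lenses
  onto rooted planar maps with two distinct marked vertices $u,v$.
\end{lemma}

\begin{proof}
  We repeat Steps 2 to 4. Given $(M,u,v)$, let $h=d(u,\cdot)$, and let $H$
  be the union of the geodesics from $u$ to $v$. It is connected. Its
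  vertices other than $u,v$ have at least two mixed corners, and Euler's
  formula on the sphere again forces equality in the count of corners. So
  $h$ extends from $H$ to a fibration of the sphere minus $\{u,v\}$ over
  $(0,D)$.

  We work in the universal cover of this annulus, with deck group $\Z$
  moving each level to the right. Define $m(g)=\max\{k:f+k\preceq g\}$. The
  set is non-empty, because the boundary of the set of reachable faces would
  be a union of directed cycles, and $H$ has none. Counting crossings with
  one geodesic shows that it is bounded above and that $m(f)=0$. As in Step
  3, $\{m<k\}$ and $\{m\ge k\}$ are separated by a lift $Q_k=Q_0+k$ of a
  geodesic. The region between $Q_0$ and $Q_1$ is $M$ slit along this
  geodesic, and it is well rooted.

  Conversely, if $M$ is glued from a well-rooted lens $B$, then
  $d_B(u,\cdot)$ descends to $M$ and the seam is a geodesic. The argument of
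  Step 4 shows that $m=k$ on the $k$-th copy of $B$.
\end{proof}

\subsection{Simple maps and bipartite maps}

A loop or $2$-cycle of $M$ is \emph{separating} if it avoids $u$ and $v$ and
has one of them on each side.

\begin{lemma}\label{lem:simple}
  In Theorem~\ref{th:bij}, $G$ is essentially simple if and only if
  \begin{equation}\label{eq:A}
    \begin{gathered}
      \text{$u$ and $v$ are not adjacent, no vertex of $M$ carries two loops,}\\
      \text{and all loops and $2$-cycles of $M$ are separating.}
    \end{gathered}
  \end{equation}
  If $M$ is bipartite, then $G$ is bipartite if and only if $\ell$ and $t$
  are even.
\end{lemma}

\begin{proof}
  If $\widetilde G$ is simple, so is $B$. Conversely, let $B$ be simple, so
  that $D\ge2$. A loop of the stack would lie in a tile. Consider two
  parallel edges in tiles $\gamma<\gamma'$. Their ends lie on the geodesic
  $Q_{\gamma+\alpha}$, so they are consecutive on it. Since $B$ is simple,
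  the first edge is on the right side of $B_\gamma$ and the second is on the
  left side of $B_{\gamma'}$. If they were distinct, they would enclose a
  tile of height $1$. So $\widetilde G$ is simple.

  By the same argument, $B$ is simple if and only if the infinite cyclic
  cover of $M$ branched at $u$ and $v$ is simple. Loops of this cover are
  the lifts of non-separating loops. Parallel edges arise from an edge $uv$,
  a non-separating $2$-cycle, or two loops at one vertex, and each of these
  makes the cover non-simple. This gives \eqref{eq:A}.

  If $M$ is bipartite, $h$ changes by $\pm1$ along each edge of the stack.
  So the length of a closed walk of class $\gamma$ has the parity of
  $\xi(\gamma)$.
\end{proof}

\section{Decomposition of pointed triangulations}\label{sec:core}

Let $\cA_n$ be the set of rooted planar triangulations with $2n$ faces and
two distinct marked vertices that satisfy \eqref{eq:A}. By
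Section~\ref{sec:bij}, these are the planar maps associated with $\cG_n$. In
this section we reduce them to simple triangulations, by a core
decomposition in the spirit of~\cite{AW}.

Let $U=z(1+U)^4$, $\rho=27/256$ and $\theta=z\,\frac{d}{dz}$. We have
$U(\rho)=1/3$, and the coefficients of $U$ and of its powers are
$O(k^{-3/2}\rho^{-k})$. By~\cite{Tut62}, the number $\sigma_k$ of rooted
simple triangulations with $2k$ faces, hence $k+2$ vertices and $3k$ edges,
satisfies
\[
  \sigma_k=\frac{2\,(4k-3)!}{k!\,(3k-1)!}\sim\frac{3}{32k^2}\binom{4k}{k},
  \qquad
  \Sigma(z):=\sum_{k\ge1}\sigma_kz^k=\frac{U(1-U)}{(1+U)^2}.
\]
In particular $\theta\Sigma=U/(1+U)^2$.

\begin{lemma}\label{lem:core}
  We have $|\cA_n|\sim\frac32\binom{4n}{n}\sim\sqrt{3/(2\pi n)}\,\rho^{-n}$.
  If $(M_n,u_n,v_n)$ is uniform in $\cA_n$, then $(s_n^{-1}M_n,u_n,v_n)$
  converges in law to $(\bS,u,v)$ for the marked GHP distance.
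\end{lemma}

\begin{proof}
  Under \eqref{eq:A} there are no three parallel edges, since two of them
  would form a non-separating $2$-cycle. So two $2$-cycles share at most one
  vertex and do not cross, and the $2$-cycles are linearly ordered from $u$
  to $v$. Moreover, in a face incident to a loop, the other two sides either
  form a $2$-cycle, or are the two sides of a pendant edge ending at a
  marked vertex.

  A \emph{cap} is a rooted triangulation of a $2$-gon with a marked inner
  vertex, in which every loop and $2$-cycle strictly surrounds the marked
  vertex and no vertex carries two loops. Let $W$ be the generating function
  of caps by inner vertices, and $V$ its analog for the $1$-gon. We claim
  that
  \begin{equation}\label{eq:caps}
    W=2V+\theta\Sigma+(3\theta\Sigma-\Sigma)W,\qquad
    V=z(1+W)-\Sigma V .
  \end{equation}
  For the first equation, the term $2V$ counts the caps whose two boundary
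  edges form a face with a loop. In any other cap, every loop is surrounded
  by an inner $2$-cycle. If there is no inner $2$-cycle, merging the two
  boundary edges gives a simple triangulation with a marked vertex outside
  the root edge. Otherwise we also remove the cap bounded by the outermost
  inner $2$-cycle and merge its two edges. This leaves a simple
  triangulation with a marked non-root edge.

  For the second equation, consider the face inside the boundary loop, based
  at a vertex $a$. It contains either a pendant edge, or a $2$-cycle that
  bounds a cap with no loop at $a$. A cap with a loop at $a$ consists of a
  $1$-gon and of the region between this loop and the boundary. Cut open at
  $a$, this region is an arbitrary simple triangulation of a triangle. So
  such caps are counted by $V\Sigma/z$, which proves \eqref{eq:caps}.

  The unique solution of \eqref{eq:caps} is $W=3U$ and $V=\theta\Sigma$, as
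  one checks by substitution. Hence $W(\rho)=1$, and $W,W^2,V^2$ have
  coefficients $O(k^{-3/2}\rho^{-k})$.

  The number of elements of $\cA_n$ whose root face is incident to a loop is
  at most $6[z^{n+1}]V^2=O(n^{-3/2}\rho^{-n})$, which will be negligible. In
  any other element, take the $2$-cycle closest to the root face among those
  separating it from $u$, if there is one. Remove the cap that it bounds and
  merge its edges. Do the same for $v$. All loops and $2$-cycles disappear.
  We are left with a rooted simple triangulation, the \emph{core}, with two
  marks. Each mark is a vertex or an edge carrying a cap. This mapping is
  injective, and its image contains all such data in which the marks are at
  distance at least $2$. The total number of data of size $n$ is
  \[
    \sum_{k\le n}\sigma_k\,[z^{n-k}]\,(k+2+3kW)^2
    \sim(1+3W(\rho))^2\,n^2\sigma_n\sim\frac32\binom{4n}{n}.
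  \]
  Indeed, the terms with $k<n/2$ contribute $O(n^{-1}\rho^{-n})$, and
  dominated convergence applies to the others. This also shows that $n-k$ is
  tight for uniform data.

  Given $k$, the types of the marks and the caps, the core is uniform and
  the marks are independent uniform vertices or edges. A simple
  triangulation has an orientation in which all vertices but three have
  outdegree $3$~\cite{Schn}. So a uniform edge can be coupled to be incident
  to a uniform vertex with high probability. By Theorem~\ref{th:AA}, the
  rescaled core with its marks converges to $(\bS,u,v)$. In particular the
  marks are far apart with high probability, which gives the estimate of
  $|\cA_n|$. Reinserting the caps adds a tight number of vertices and does
  not change the distances in the core, which gives the convergence.
\end{proof}

We will also use three known enumerations. Fusy and L\'ev\^eque~\cite{FL}
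proved that $\sum_n|\cG_n|z^n=U/(1-3U)^2$. Since
$(1-3U)^2\sim\frac83(1-z/\rho)$ at the unique dominant singularity,
$|\cG_n|\sim\frac18\rho^{-n}$. Therefore
\begin{equation}\label{eq:ratio}
  \frac{|\cA_n|}{|\cG_n|}\sim4\sqrt{\frac{6}{\pi n}} .
\end{equation}
The number of rooted bipartite quadrangulations with $n$ faces is equivalent
to $\frac{2}{\sqrt\pi}n^{-5/2}12^n$ on the sphere and to $\frac1{24}12^n$ on
the torus (see~\cite{BC,Gui}). For these maps, the ratio corresponding to
\eqref{eq:ratio} is thus equivalent to $48/\sqrt{\pi n}$.

\section{Some properties of the Brownian sphere}\label{sec:brown}

We use the following facts about $(\bS,u,v)$.

\begin{enumerate}
\item[(B1)] Almost surely, $\bS$ is a geodesic space homeomorphic to the
  sphere~\cite{LGP}. Its measure has full support, and balls of radius $r$
  have mass $O(r^3)$ uniformly, so paths of finite length have zero mass.
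  The points $u\ne v$ are joined by a unique geodesic~\cite{LG10,Mie09}.
\item[(B2)] There is a random field $\Phi$ on $\widehat{\mathbb C}$, with an
  associated length metric $d_\Phi$ and a measure $\mu_\Phi$ of total mass
  $A$, such that
  $(\widehat{\mathbb C},A^{-1/4}d_\Phi,A^{-1}\mu_\Phi,0,\infty)$ has the law
  of $(\bS,u,v)$. For smooth $\varphi$ with compact support in $\mathbb C$,
  the laws of $\Phi$ and $\Phi+\varphi$ are equivalent. Almost surely, for
  all such $\varphi$, adding $\varphi$ to $\Phi$ multiplies the length
  element by $e^{\varphi}$ and the measure by $e^{4\varphi}$.
\item[(B3)] For every length metric on $\widehat{\mathbb C}$ inducing its
  topology, and every $\epsilon>0$, the metric $A^{-1/4}d_\Phi$ is uniformly
  within $\epsilon$ of it with positive probability~\cite[Section~1.4]{CG}.
\end{enumerate}

Fact (B2) is the identification of $\bS$ with the $\sqrt{8/3}$-Liouville
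quantum gravity sphere~\cite{MS,AHS,GM21}, summarized
in~\cite[Section~1.4]{CG}, together with Weyl scaling and the
Cameron--Martin theorem. Up to a positive density, $\Phi$ is a multiple of a
Gaussian free field, plus a deterministic function and an independent
Gaussian constant. We use (B2) and (B3) only in Section~\ref{sec:ties}.

\section{Convergence of the lenses}\label{sec:lens}

The goal of this section is to deduce the convergence of slit spheres from
that of spheres. We start with a deterministic statement.

\begin{lemma}\label{lem:slit}
  Let $(S_n,u_n,v_n)$ be rescaled planar maps that converge, for the marked
  GHP distance, to a geodesic sphere $(S,u,v)$. Assume that $u\ne v$ are
  joined by a unique geodesic $P$, which has zero mass. Let $B_n$ be $S_n$
  slit along a geodesic $P_n$ from $u_n$ to $v_n$. Then $(B_n)$ is
  relatively compact, and each limit point is $S$ slit along $P$, for one of
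  the two orientations of $S$. Moreover, the lenses given by two choices of
  $(P_n)$ are at distance tending to $0$.
\end{lemma}

\begin{proof}
  Embed the spheres in a common space in which they converge. By uniqueness,
  $P_n\to P$ uniformly. Winding numbers are taken in the annulus
  $S_n\setminus\{u_n,v_n\}$.

  Loops of $S_n$ that shrink to a point $z\ne u,v$ have winding number $0$
  for large $n$. Indeed, a path from $u$ to $v$ that avoids $z$ can be
  approximated by paths from $u_n$ to $v_n$ that avoid these loops. By
  subdivision into small quadrilaterals, it follows that two sequences of
  loops converging uniformly to the same loop of $S\setminus\{u,v\}$
  eventually have equal winding numbers.

  Small balls of $S_n$ away from $P_n$ are balls of $B_n$, and a
  neighborhood of the sides is covered by balls centered on them. So $(B_n)$
  is relatively compact among compact measured spaces with two curves. Let
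  $(B',L,R)$ be a limit point, and $\pi:B'\to S$ a limit of the projections.
  The space $B'$ is geodesic. A shortest path of $S_n$ can be chosen to meet
  $P_n$ in an interval. In the limit this gives
  \begin{equation}\label{eq:glue}
    d_S(\pi z,\pi z')=\min\Big\{d(z,z'),\ \min_s\,[d(z,L_s)+d(R_s,z')],\
    \min_s\,[d(z,R_s)+d(L_s,z')]\Big\}.
  \end{equation}
  For $0<s<D$ we have $L_s\ne R_s$, since otherwise there would be shrinking
  loops with winding number $\pm1$. By \eqref{eq:glue}, $\pi$ identifies
  $L_s$ with $R_s$ and nothing else. It preserves distances locally away
  from the tips, and it preserves the distances to the tips.

  Fix $0<s<D$. In the disk $B_n$, the set of points at distance $s$ from
  $u_n$ separates the tips, so it contains a continuum joining the two
  sides. In the limit we get a continuum containing $L_s$ and $R_s$, and no
  other point of the sides. Hence both $L_s$ and $R_s$ are limits of points
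  outside the sides.

  Take a small disk around $P(s)$ that $P$ cuts into two halves. Its
  preimage is a disjoint union of neighborhoods of $L_s$ and $R_s$. Each
  open half is connected, so it lifts into one of them. By the previous
  paragraph, one half goes to each. This assignment is locally constant in
  $s$. So, for one orientation of $S$, the map $\pi$ identifies $B'$
  homeomorphically with $S$ cut along $P$.

  This identification is an isometry. Indeed, $\pi$ does not increase
  lengths, and it preserves the lengths of paths that avoid the tips. If a
  path from $z$ to $z'$ visits a tip $o$, its projection has length at least
  $d(z,o)+d(o,z')\ge d(z,z')$. The measures agree because $P$ has zero mass.

  Finally, take a path of $B'$ from $L_{D/2}$ to $R_{D/2}$ that avoids the
  tips. It projects to a loop of $S$. Its approximations in $B_n$ project to
  loops that cross $P_n$ once from left to right. If another choice of
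  geodesics gave the opposite orientation along the same subsequence, the
  same loop would have approximations with the opposite winding number. This
  is impossible.
\end{proof}

By (B1) and Lemma~\ref{lem:slit}, the Brownian lens $\bB$ is a well-defined
random lens.

\begin{lemma}\label{lem:lens}
  Let $B_n$ be the lens of a uniform element $M_n$ of $\cA_n$. Then
  $s_n^{-1}B_n$ converges in law to $\bB$. The same holds, with the
  corresponding scaling factor, for uniform planar $p$-angulations with two
  distinct marked vertices.
\end{lemma}

\begin{proof}
  By Lemmas~\ref{lem:core} and~\ref{lem:slit} and Skorokhod's theorem, the
  convergence holds up to the exchange of the two sides. The mirror image of
  $M_n$ is also uniform. Its lens is obtained by slitting $M_n$ along some
  geodesic and exchanging the sides. By the last statement of
  Lemma~\ref{lem:slit}, every limit law is therefore invariant under this
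  exchange, so it is the law of $\bB$. For $p$-angulations we replace
  Lemma~\ref{lem:core} by their GHP convergence to
  $\bS$~\cite{LG13,AA21,Mar22}.
\end{proof}

\section{Convergence of the stacks}\label{sec:cont}

\subsection{Continuity of the gluing}

\begin{lemma}\label{lem:cont}
  If $(B_n,\ell_n,t_n)$ converges to an admissible triple $(B,\ell,t)$, then
  $X_n=X(B_n,\ell_n,t_n)$ converges uniformly to $X=X(B,\ell,t)$, the groups
  being identified by their bases $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
  Let $\epsilon$ be the distance between the two triples. There is a
  correspondence between $B_n$ and $B$ with distortion $O(\epsilon)$, which
  matches the sides and carries a coupling of the measures up to a mass
  $O(\epsilon)$. We use it in every tile. All constants below are uniform
  for large $n$.

  Join two points of $X$ at distance $r$ by a shortest chain with at most
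  $C(1+r)$ steps, as in Lemma~\ref{lem:stack}(b). Each step is copied in
  $X_n$ with an error $O(\epsilon)$. It remains to connect consecutive
  copies. Up to translation, a junction is a point of $B_0\cap B_\gamma$ at
  some height $y$, with $\gamma>0$ bounded. Its two copies are at distance
  $O(\epsilon)$ from the points of height $y$ on the lines $Q_\alpha$ and
  $Q_\gamma$ of $X_n$. In $X$, no tile with index strictly between $0$ and
  $\gamma$ has positive width at height $y$. So in $X_n$ a bounded number of
  them have, and $y$ is within $O(\epsilon)$ of one of their tips. Going
  around these tips connects the two copies at cost $O(\epsilon)$.

  Thus $d_n\le d+O(\epsilon)(1+d)$ for corresponding pairs. The same
  argument gives $d\le d_n+O(\epsilon)(1+d_n)$.
\end{proof}

\begin{lemma}\label{lem:small}
  In the setting of Lemma~\ref{lem:slit}, let $\ell_n\to0$ be positive and
  $t_n$ be arbitrary. For large $n$, the triple $(B_n,\ell_n,t_n)$ is
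  admissible and $\pm\alpha$ are the only shortest classes of its stack. The
  quotient tori $T_n$ converge, for the GHP distance, to $S$ with $u$ and
  $v$ identified.
\end{lemma}

\begin{proof}
  Admissibility is clear. The limit points of $(B_n)$ are lenses, so
  Lemma~\ref{lem:stack}(c) applies for large $n$ with a fixed $r>0$. This
  gives the claim on shortest classes.

  Let $S_n'$ be $S_n$ with $u_n$ and $v_n$ identified. It suffices to
  compare $T_n$ with $S'_n$, and both are quotients of $B_n$. In $S_n'$, the
  point $R_s$ is glued to $L_s$. In $T_n$, it is glued to $L_{s-\ell_n}$ for
  $s\ge\ell_n$, and the remaining arcs, of length $\ell_n$ and ending at the
  tips, are glued together. Fix $\delta>0$, and collapse to one point the
  parts of the sides within $\delta$ of the tips. In both quotients this
  changes distances by $O(\delta)$.

  In either collapsed space, consider an almost shortest path made of
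  geodesics of $B_n$ and of jumps between glued points. We may assume that
  it visits the collapsed point at most once. A piece between two jumps with
  both ends on one side can be moved to the other side, which removes these
  jumps. The other pieces between two jumps join $L$ to $R$ away from the
  tips, so their lengths are bounded below by a positive constant depending
  on $\delta$. Hence the number of jumps is bounded, and each can be
  imitated in the other space at cost $\ell_n$. The two distances on $B_n$
  thus differ by $O(\delta)+o(1)$, and the measures are the same.
\end{proof}

\subsection{Shortest classes in the limit}\label{sec:ties}

To apply Lemma~\ref{lem:cont} to the edge-width, we must exclude ties. We
use the standard device of adding bump functions to the field of (B2), with
a second bump that keeps the area fixed.

\begin{lemma}\label{lem:ties}
  Let $x>0$ and let $t/x$ be irrational. Almost surely, in $X(\bB,x,t)$,
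  either $\pm\alpha$ are the only shortest classes, or some nonzero class
  has length less than $x$.
\end{lemma}

\begin{proof}
  Let $O_1,O_2\subset\mathbb C\setminus\{0\}$ be disjoint closed disks with
  rational centers and radii. Let $\varphi_i\ge0$ be smooth, and positive
  exactly on the interior of $O_i$. Set
  $\Phi_{a,b}=\Phi+a\varphi_1+b\varphi_2$. Its total mass $A(a,b)$ is smooth
  with positive partial derivatives. Suppose that an event $E$ has the
  following property: almost surely, each level curve of $A$ contains at
  most one point $(a,b)$ with $\Phi_{a,b}\in E$. These points then form a
  Lebesgue-null set. By Fubini's theorem and (B2), $\PP(\Phi\in E)=0$. We
  apply this twice.

  First, let $E$ be the event that $D$ has a given value, and that the
  geodesic meets the interior of $O_1$ and avoids $O_2$. Suppose that
  $(a,b)$ and $(a',b')$ are on the same level curve, with $a<a'$, and both
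  give $E$. The geodesic for $(a',b')$ is strictly shorter for $(a,b)$,
  which is a contradiction. Taking the union over all disks, we see that the
  law of $D$ has no atom.

  Second, fix a class $\delta\ne0$ and an orientation of
  $\widehat{\mathbb C}$. Let $E$ be the event that the geodesic from $0$ to
  $\infty$ is unique and avoids both disks, that $\|\delta\|=x$ in the
  stack, and that some loop of class $\delta$ and length $x$ meets the
  interior of $O_1$ and avoids $O_2$. Suppose again that $(a,b)$ and
  $(a',b')$ give $E$. Each of the two geodesics has the same length in both
  metrics, so they coincide by uniqueness, with the same parametrization.
  Hence the two tori differ only by their length elements in $O_1$ and
  $O_2$. The loop for $(a',b')$ is then shorter than $x$ for $(a,b)$, which
  is a contradiction.

  A loop of finite length does not fill an open set. Taking the union over
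  all disks and classes, we obtain that almost surely every loop of length
  $x$ that is minimal in its class lies in the image $\Theta$ of the sides.

  Since $D$ has no atom, $x,t,D$ are almost surely rationally independent.
  Then no two tips of tiles have the same height. So $\Theta$ is a graph
  with one face and two vertices, both of degree $3$. On the torus, such a
  graph consists of three edges joining the two vertices. Their lengths add
  up to $D$, and generate a group that contains $\xi(\Lambda)$, since
  $\Theta$ carries every class. So they are rationally independent, and the
  three simple cycles of $\Theta$ have distinct lengths. A shortest
  non-contractible loop is simple. If the shortest classes have length $x$,
  they are thus represented by a single cycle of $\Theta$, and so they are
  $\pm\alpha$.
\end{proof}

\begin{lemma}\label{lem:pos}
  For every $x>0$ we have $\psi(x)>0$.
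\end{lemma}

\begin{proof}
  Apply (B3) to a very large round sphere with poles $0$ and $\infty$. The
  midpoint $o$ of the geodesic is then close to the equator. So, with
  positive probability, some path from $u$ to $v$, namely the opposite
  meridian, avoids the ball of radius $4x$ around $o$. On this event
  $D>8x$. Suppose that $d_\bB(L_s,R_{s'})\le x$ for some $s,s'$ within $2x$
  of $D/2$. Closing a shortest path along the geodesic gives a loop in this
  ball that winds once around $u$, which is impossible. By
  Lemma~\ref{lem:stack}(c) with $r=\ell=x$, the event $\cE_x$ holds for
  every twist.
\end{proof}

\section{Convergence of uniformly random toroidal triangulations}
\label{sec:proof}

We now combine the previous sections. Given $G_n$, choose one of its
shortest classes uniformly. It is primitive, so Theorem~\ref{th:bij} yields
a triple $(B,\ell,t)$ with $\ell=\ew(G_n)$. Let $\omega_n$ be this triple
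with all lengths divided by $s_n$. Its stack is $s_n^{-1}\widetilde G_n$, up
to the mass $(D-1)/n$ of the vertices on the sides. This mass tends to $0$
whenever $\omega_n$ converges.

Define $\chi(B,\ell,t)=1/N$ if the triple is admissible and $\alpha$ is one
of exactly $N$ shortest classes of its stack, and $\chi=0$ otherwise. Let
$B_n$ be the lens of a uniform element of $\cA_n$, and let $t_\ell$ be
uniform on $\{0,\dots,\ell-1\}$ and independent of $B_n$. By
Theorem~\ref{th:bij} and Lemma~\ref{lem:simple}, for every bounded function
$F$,
\begin{equation}\label{eq:key}
  \EE\big[F(\omega_n);\ \ew(G_n)=\ell\big]
  =\frac{|\cA_n|}{|\cG_n|}\;\ell\;
  \EE\Big[F\Big(\frac{B_n}{s_n},\frac{\ell}{s_n},\frac{t_\ell}{s_n}\Big)\,
  \chi(B_n,\ell,t_\ell)\Big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Suppose first that $x>0$. By Lemma~\ref{lem:lens} and Skorokhod's theorem,
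  we may assume that $s_n^{-1}(B_n,\ell_n,t_{\ell_n})\to(\bB,x,\tau)$ almost
  surely. The limit is admissible, so the stacks converge uniformly by
  Lemma~\ref{lem:cont}. Only finitely many classes of the limit have length
  below a given bound. Thus, on $\cE_x$, the only shortest classes are
  eventually $\pm\alpha$. Outside $\cE_x$, Lemma~\ref{lem:ties} shows that
  some nonzero class is eventually shorter than $\alpha$. Hence
  $\chi\to\frac12\mathbf 1_{\cE_x}$ almost surely. For $F$ bounded and
  continuous, the expectation on the right of \eqref{eq:key} tends to
  \begin{equation}\label{eq:lim}
    \tfrac12\,\EE[F(\bB,x,\tau);\ \cE_x].
  \end{equation}
  Taking $F=1$ and using \eqref{eq:ratio} and Lemma~\ref{lem:pos}, we get
  (i). It follows that, given $\ew(G_n)=\ell_n$, the triple $\omega_n$
  converges in law to $(\bB,x,\tau)$ conditioned on $\cE_x$. Skorokhod's
  theorem and Lemma~\ref{lem:cont} give (ii).

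  Suppose now that $x=0$. By Lemmas~\ref{lem:core} and~\ref{lem:small}, we
  have $\chi=\frac12$ with probability tending to $1$. This gives (i). It
  also shows that the conditional law of the planar map and of the twist is
  asymptotically uniform in total variation. So (iii) follows from the same
  two lemmas.

  We have shown that $2\,\EE[\chi(B_n,\ell_n,t_{\ell_n})]\to\psi(x)$
  whenever $\ell_n/s_n\to x\ge0$. By a diagonal argument, $\psi$ is
  continuous on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
  By \eqref{eq:ratio}, we have $|\cA_n|/|\cG_n|\sim8\sqrt{2/\pi}\,s_n^{-2}$.
  We sum \eqref{eq:key} over $\ell\le Cs_n$, and use \eqref{eq:lim} and
  dominated convergence. For $F$ bounded and continuous and $C<\infty$, we
  obtain
  \begin{equation}\label{eq:sum}
    \EE[F(\omega_n);\ \ew(G_n)\le Cs_n]\longrightarrow
    \int_0^C\phi(x)\,\EE[F(\bB,x,\tau)\mid\cE_x]\,dx .
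  \end{equation}
  It remains to see that no mass escapes to infinity.

  For this we run the same argument for uniform bipartite toroidal
  quadrangulations with $n$ faces, with $s_n'=(8n/9)^{1/4}$ in place of
  $s_n$. By Lemma~\ref{lem:simple}, $\ell$ and $t$ are now restricted to
  even values. The ratio of cardinalities is equivalent to
  $48/\sqrt{\pi n}=32\sqrt{2/\pi}\,(s'_n)^{-2}$, and the two parity
  conditions give a factor $1/4$. So \eqref{eq:sum} holds for
  quadrangulations with the same right-hand side. The edge-width of a map is
  at most twice its diameter plus one, so for quadrangulations it is tight
  at scale $s_n'$ by Theorem~\ref{th:BM}. Taking $F=1$, we get
  $\int_0^\infty\phi=1$.

  Consequently, in both models $\omega_n$ converges in law, with the same
  limit. By Skorokhod's theorem and Lemma~\ref{lem:cont}, both rescaled
  universal covers converge uniformly in law to $\bX$. By
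  Theorem~\ref{th:BM}, $\bX/\Lambda$ is the Brownian torus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:p}]
  The bijection preserves face degrees. So \eqref{eq:key} holds with
  $\cG_n$ replaced by the toroidal $p$-angulations with $n$ vertices, and
  $\cA_n$ by the planar ones with $n+2$ vertices, two of them marked. The
  ratio of cardinalities cancels in the conditional laws, and the proof of
  (ii) and (iii) applies unchanged.
\end{proof}

\appendix

\section{Rooting at a maximal triangle}\label{app}

In this appendix we transfer Theorems~\ref{th:main} and~\ref{th:free} to the
model of~\cite{BHL}. A \emph{triangle} of $G\in\cG_n$ is a $3$-cycle of
$\widetilde G$, up to translation. Since $\widetilde G$ is simple, the
interiors of two $3$-cycles are nested or disjoint. Let $\kappa(G)\le2n$ be
the number of triangles with maximal interior. Rooting at a corner of one of
them amounts to biasing the law of the unrooted map by $\kappa$. So it
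suffices to prove the following.

\begin{lemma}
  We have $\kappa(G_n)/n\to1$ in probability. This also holds conditionally
  on $\ew(G_n)=\ell_n$, for any $1\le\ell_n=O(n^{1/4})$.
\end{lemma}

\begin{proof}
  A geodesic line does not enter the interior of a $3$-cycle, whose vertices
  are pairwise adjacent. So each $3$-cycle of a stack lies in one tile, and
  $\kappa$ depends only on the lens. By \eqref{eq:key},
  Theorem~\ref{th:main}(i) and the tightness of $\ew(G_n)/s_n$, it is enough
  to show that $\kappa(B_n)/n\to1$ in probability. Theorem~\ref{th:bij} with
  $\ell=1$ identifies $\cA_n$ with the pairs $(G,\alpha)$ such that
  $G\in\cG_n$ and $\|\alpha\|=1$. We work with these pairs.

  Emptying the maximal triangles does not change the lengths of classes. It
  gives a pair of the same kind, with $k=\kappa/2$ vertices, in which every
  triangle is a face. Conversely, its $2k$ faces can be filled with
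  arbitrary simple triangulations of a triangle. Count unrooted pairs with
  the inverse of their number of automorphisms. Their generating function,
  with $z$ marking $n$ and $\zeta$ marking $k$, then has the form
  $I(\zeta Y(z))$, where $Y=\Sigma^2/z=U(1-U)^2$.

  Let $Z=I(Y)$, so that $[z^n]\theta Z=|\cA_n|/6$. Weighting the pairs by
  $k$ and by $k^2$ gives the series $\Xi\theta Z$ and
  $\Xi\theta(\Xi\theta Z)$, where
  \[
    \Xi=\frac{1}{\theta\log Y}=\frac{1-U}{1+U}=1-2z(1+U)^3 .
  \]
  The coefficients of $\Xi$ are $O(n^{-3/2}\rho^{-n})$, and $\Xi(\rho)=1/2$.
  Hence multiplication by $\Xi$ asymptotically halves any sequence of
  coefficients equivalent to a constant times $n^{\pm1/2}\rho^{-n}$. By
  Lemma~\ref{lem:core}, this gives $\EE[k]\sim n/2$ and
  $\EE[k^2]\sim n^2/4$. Chebyshev's inequality concludes the proof.
\end{proof}

\end{document}
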